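\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\hor{\mathfrak{h}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Chyp{\boldsymbol{\Delta}_{\mathrm{hyp}}}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}

\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}

\begin{document}
\title{Ratio limits and minimal harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J50; 60G50}

\begin{abstract}
For several classes of random walks on trees, free groups and hyperbolic groups, Woess
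has shown that the ratio limit kernel and the Martin kernel at the spectral radius have
the same boundary values. We give one short proof for all these classes. Thin triangles
bound the first kernel by a constant times the second at the boundary, and minimality
turns this bound into an equality.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a finitely generated group with identity $e$, and let $\mu$ be a
probability measure on $\Gamma$. The associated random walk has the transition matrix $P$
with entries $p(x,y)=\mu(x^{-1}y)$. It will always be \emph{irreducible and aperiodic},
so that each $n$-step transition probability $p^{(n)}(x,y)$ is positive for large $n$.
Its \emph{spectral radius} is $\rho=\limsup_n p^{(n)}(e,e)^{1/n}$. For the walks
considered here, the limits
\begin{equation}\label{eq:rl}
h(x,y)=\lim_{n\to\infty}\frac{p^{(n)}(x,y)}{p^{(n)}(e,e)}
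\end{equation}
exist in $(0,\infty)$, and $H(x,y)=h(x,y)/h(e,y)$ is called the \emph{ratio limit kernel}.

\begin{dfn}\label{def:rlc}
The \emph{ratio limit compactification} is the compactification of the discrete set
$\Gamma$ to which all the functions $H(x,\cdot)$ extend continuously, and whose boundary
points are separated by these extensions. It is unique up to homeomorphism.
\end{dfn}

This space arose in the work of {\sc Dor-On}~\cite{Dor} on operator algebras. The same
construction with the Martin kernel $K$ at $\rho$ in the place of $H$ gives the
\emph{$\rho$-Martin compactification}. The two are said to \emph{coincide analytically} if
the identity map of $\Gamma$ extends to a homeomorphism between them under which $H$ and
$K$ agree on the boundary. {\sc Woess}~\cite[Thms. 3.3, 3.12 and 4.5]{Wrl} proved that
this happens for
\begin{enumerate}
\item isotropic random walks with super-exponential moments on regular trees,
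\item finite range random walks on free groups, and
\item symmetric finite range random walks on non-amenable hyperbolic groups.
\end{enumerate}
Each class has its own method in \cite{Wrl}. Spherical functions and the Dirichlet
problem serve for (1), and Puiseux expansions of products of matrices for (2). For (3),
the quotient $H/K$ is estimated by means of the strong Ancona inequalities, with their
exponential error term, and of a sharp two-sided estimate by
{\sc Gou\"ezel}~\cite[Lemma 3.20]{Gou1} for the convolution square of the Green function.
{\sc Dor-On, Dussaule and Gekhtman}~\cite{DDG} have adapted this last strategy to
relatively hyperbolic groups.

The purpose of this note is to obtain (1), (2) and (3) from a single argument which needs
none of these tools. It rests on the observation that constants do not matter: a
normalised harmonic function which lies below \emph{some} multiple of a minimal Martin
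kernel is equal to that kernel. The required upper bound comes from the inequality
$$
h(x,y)\le C\,\bigl(F(x,w)\,h(w,y)+h(x,w)\,F(w,y)\bigr),
$$
where $F$ is the first passage generating function at $1/\rho$ and $w$ lies on a geodesic
from $x$ to $y$. It follows in a few lines from the ordinary Ancona inequality. To discard
the second summand, we need that $h(e,y)/F(e,y)\to\infty$, at no particular speed. This is
proved without any estimate: otherwise, $\Gamma$ would fix a boundary point.

Several ingredients have precedents. The expression of $h$ by the convolution square of
the Green function is the starting point of \cite[\S 4]{Wrl}; see also \cite{DDG}. Sorting
the terms of that convolution by their position relative to a geodesic is a device of
{\sc Gou\"ezel and Lalley}~\cite{GL} and \cite{Gou1}, which is also used in \cite{Wrl}.
Combining comparisons up to constants with minimality goes back to
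{\sc Ancona}~\cite{An}, and a fixed point is deduced from minimality, for another purpose,
in \cite[Prop. 6.5]{Wrl}. No result of \cite{Wrl} is used below.

In \S\ref{sec:prelim} we collect the background. The main theorem, which contains (2) and
(3), is proved in \S\ref{sec:hyp}, and (1) is deduced from it in \S\ref{sec:trees}. Some
comments follow in \S\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

We fix a Cayley graph of $\Gamma$ with respect to a finite, symmetric set of generators.
Its metric is $d$, and $|x|=d(e,x)$. From now on, $\Gamma$ is non-amenable, so that
$r=1/\rho>1$, and $\mu$ has \emph{super-exponential moments}:
$\sum_x A^{|x|}\mu(x)<\infty$ for every $A>1$. This includes finite support.

\medskip\noindent
\textbf{A. Green function and Martin kernel}
\\[5pt]
For the classical facts of this sub-section, see \cite[\S\S 1, 7 and 24]{Wbook}. For
$z\in[1,r]$, let
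$$
G_z(x,y)=\sum_{n=0}^{\infty}p^{(n)}(x,y)\,z^n \AND
F_z(x,y)=\frac{G_z(x,y)}{G_z(e,e)}\,.
$$
These are finite, also for $z=r$, and $F_z(x,y)$ is the generating function of the time of
the first visit to $y$, starting from $x$. We abbreviate $F=F_r$. All these kernels, as
well as $h$, are invariant under simultaneous left translation of both variables.
Cutting paths at their first visit to $w$ gives
\begin{equation}\label{eq:super}
F_z(x,w)\,F_z(w,y)\le F_z(x,y)\qquad\text{for all }\;x,w,y\in\Gamma.
\end{equation}
Hence, if $a\in(0,1]$ is the minimum of $F_1(e,s)$ over the generators $s$, then
$F_z(x,y)\ge a^{d(x,y)}$. Together with \eqref{eq:super}, this yields the Harnack inequality
\begin{equation}\label{eq:har}
F_z(x,w')\,F_z(w',y)\le a^{-2d(w,w')}\,F_z(x,w)\,F_z(w,y).
\end{equation}

A function $f$ is \emph{$\rho$-harmonic} if $Pf=\rho f$. By irreducibility, a non-negative
$\rho$-harmonic function with a zero vanishes everywhere; this is the \emph{minimum
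principle}. A positive $\rho$-harmonic function $f$ is \emph{minimal} if every
non-negative $\rho$-harmonic function which is bounded by a multiple of $f$ is itself a
multiple of $f$. Dominated convergence and the moment condition show that
\begin{equation}\label{eq:dom}
f_n\to f\ \text{ and }\ 0\le f_n(x)\le \mathrm{const}\cdot a^{-|x|}
\quad\Longrightarrow\quad Pf_n\to Pf,
\end{equation}
where convergence is pointwise. (For finite support, no bound is needed.)

The \emph{$\rho$-Martin kernel} is $K(x,y)=F(x,y)/F(e,y)$. It is $\rho$-harmonic in
$x\ne y$, and $K(x,y)\le 1/F(e,x)\le a^{-|x|}$. Thus $K(\cdot,\xi)$ is $\rho$-harmonic
for every point $\xi$ of the $\rho$-Martin boundary. The point $\xi$ is called minimal if
$K(\cdot,\xi)$ is. The group acts on the boundary, and
\begin{equation}\label{eq:cocycle}
K(x,g\xi)=K(g^{-1}x,\xi)/K(g^{-1},\xi).
\end{equation}

For a positive $\rho$-harmonic function $f$ with $f(e)=1$, the \emph{Doob transform} is
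the transient Markov chain with transition probabilities
$p(x,y)f(y)/\bigl(\rho f(x)\bigr)$. Starting at $e$, it visits $w$ with probability
$F(e,w)f(w)$. By the classical theorem on convergence to the boundary
(\cite[\S 24]{Wbook}, \cite[Ch. 7]{WMarkov}), it converges almost surely in the
$\rho$-Martin compactification, and its limit is almost surely a minimal point.

\medskip\noindent
\textbf{B. Known results on hyperbolic groups}
\\[5pt]
Let $\Gamma$ be hyperbolic. This means that there is $\delta\ge0$ such that each vertex on
a side of a geodesic triangle is within distance $\delta$ of a vertex on one of the other
two sides. We write $\pi(x,y)$ for a geodesic from $x$ to $y$, and
$\Chyp(\Gamma)=\Gamma\cup\partial\Gamma$ for the hyperbolic compactification. We shall use
two standard facts, see \cite{GH}. First, if $y_n\to\xi\in\partial\Gamma$, then a
subsequence of the geodesics $\pi(x,y_n)$ converges pointwise to a geodesic ray
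$[x=w_0,w_1,\dots]$, and $w_k\to\xi$. Second, since $\Gamma$ is non-amenable, no point of
$\partial\Gamma$ is fixed by all of $\Gamma$.

We consider the following two situations.
\begin{itemize}
\item[(a)] $\Gamma$ is a non-amenable hyperbolic group, and $\mu$ is symmetric with
super-exponential moments.
\item[(b)] $\Gamma$ is a free group of finite rank $\ge2$ with its standard Cayley tree,
and $\mu$ has finite support which contains $e$.
\end{itemize}
The next theorem is all that we take from the literature on such walks. Its first part
guarantees that $H$ exists, and its last part describes the space with which we want to
compare.

\begin{thm}[\cite{La}, \cite{Gou1}, \cite{Gou2}.]\label{thm:known}
In each of the cases \emph{(a)} and \emph{(b)}, the following holds.
\\[3pt]
\emph{(i)} There are $\beta(x,y)>0$ such that
$p^{(n)}(x,y)\sim\beta(x,y)\,\rho^n\,n^{-3/2}$ as $n\to\infty$.
\\[3pt]
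\emph{(ii)} (Ancona inequality.) There is $C$ such that for all $z\in[1,r]$, all $x,y$,
and all $w$ within distance $\delta$ of a geodesic $\pi(x,y)$,
$$
F_z(x,y)\le C\,F_z(x,w)\,F_z(w,y).
$$
\emph{(iii)} The $\rho$-Martin compactification is $\Chyp(\Gamma)$.
\end{thm}

Part (i) is \cite[Thm. 1.1]{Gou1} and \cite[Thm. 1.4]{Gou2} in case (a), and is due to
{\sc Lalley}~\cite{La} in case (b). Part (iii) is \cite[Thm. 1.3]{Gou2}, applied to the
measure $r\mu$. In case (a), part (ii) is \cite[Thm. 2.3]{Gou1} for finite support, and
\cite[Thm. 1.3]{Gou2} in general; the uniformity in $z$ is established there in the proof
of Theorem~1.4. The references state (ii) for $G_z$, which is equivalent because
$1\le G_z(e,e)\le G_r(e,e)$, and by \eqref{eq:har} it is enough to have it for
$w\in\pi(x,y)$.

In case (b), part (ii) is elementary. If the steps have length at most $R$, then the walk
cannot get from $x$ to $y$ without entering the ball $B$ of radius $R$ around
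$w\in\pi(x,y)$. Therefore $F_z(x,y)\le\sum_{w'\in B}F_z(x,w')F_z(w',y)$, and
\eqref{eq:har} applies.

The following consequence is well known, compare with \cite{An}. We include a proof.

\begin{lem}\label{lem:min}
In cases \emph{(a)} and \emph{(b)}, every $\xi\in\partial\Gamma$ is minimal.
\end{lem}

\begin{proof}
Let $[e=w_0,w_1,\dots]$ be a geodesic ray which tends to $\xi$. The Ancona inequality
gives $F(e,w_k)K(w_k,w_n)\ge1/C$ for $n\ge k$, whence $F(e,w_k)K(w_k,\xi)\ge 1/C$. So the
Doob transform by $K(\cdot,\xi)$ visits each $w_k$ with probability at least $1/C$. With
probability at least $1/C$ it then visits infinitely many of them, in which case its limit
is $\xi$. But that limit is almost surely minimal.
\end{proof}

\section{Hyperbolic groups and free groups}\label{sec:hyp}

\begin{thm}\label{thm:main}
Let the random walk be irreducible and aperiodic, and suppose that \emph{(a)} or
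\emph{(b)} holds. Then
$$
\lim_{y\to\xi}H(x,y)=K(x,\xi)\qquad\text{for all }\;x\in\Gamma,\ \xi\in\partial\Gamma.
$$
Consequently, the ratio limit and $\rho$-Martin compactifications coincide analytically,
and both are equal to $\Chyp(\Gamma)$.
\end{thm}

We prepare the proof with two lemmas. The first one may be read as the product rule for
the derivative in $z$ of the relation $F_z(x,y)\asymp F_z(x,w)F_z(w,y)$.

\begin{lem}\label{lem:prod}
Each function $h(\cdot,y)$ is $\rho$-harmonic, and for all $x,w,y\in\Gamma$,
\begin{equation}\label{eq:lower}
h(x,y)\ge F(x,w)\,h(w,y)\AND h(x,y)\ge h(x,w)\,F(w,y).
\end{equation}
If $w$ lies on a geodesic $\pi(x,y)$, then with $C$ as in the Ancona inequality,
\begin{equation}\label{eq:upper}
h(x,y)\le C\,\bigl(F(x,w)\,h(w,y)+h(x,w)\,F(w,y)\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $z\in[1,r)$, consider
$$
G^{(2)}_z(x,y)=\sum_{v\in\Gamma}G_z(x,v)\,G_z(v,y)
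=\sum_{n=0}^{\infty}(n+1)\,p^{(n)}(x,y)\,z^n.
$$
By Theorem \ref{thm:known}(i), this series diverges at $z=r$. As $z\to r-$, any finite
number of its terms is therefore negligible, and \eqref{eq:rl} gives
\begin{equation}\label{eq:abel}
h(x,y)=\lim_{z\to r-}G^{(2)}_z(x,y)\big/G^{(2)}_z(e,e).
\end{equation}
Recall that $G_z=G_z(e,e)F_z$. By \eqref{eq:super}, the product $G_z(x,v)G_z(v,y)$ is at
least as large as each of
$$
A_v=F_z(x,w)\,G_z(w,v)\,G_z(v,y)\AND B_v=G_z(x,v)\,G_z(v,w)\,F_z(w,y).
$$
If $w\in\pi(x,y)$, then $w$ is within distance $\delta$ of $\pi(x,v)$ or of $\pi(v,y)$.
By the Ancona inequality, the same product is at most $CA_v$ in the first case and at most
$CB_v$ in the second, hence always at most $C(A_v+B_v)$. Sum over $v$, divide by
$G^{(2)}_z(e,e)$ and let $z\to r-$. This proves \eqref{eq:lower} and \eqref{eq:upper}.

Finally, $zPG^{(2)}_z=G^{(2)}_z-G_z$, and
$G^{(2)}_z(x,y)\le a^{-|x|}\,G^{(2)}_z(e,y)$ by \eqref{eq:super}. Since $G_z\le G_r$
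while $G^{(2)}_z(e,e)\to\infty$, we get $rPh=h$ from \eqref{eq:abel} and \eqref{eq:dom}.
\end{proof}

By \eqref{eq:lower}, $H(x,y)\le1/F(e,x)\le a^{-|x|}$. Hence every sequence in $\Gamma$
which tends to infinity has a subsequence $(y_n)$ such that
\begin{equation}\label{eq:sub}
y_n\to\xi\in\partial\Gamma\AND H(\cdot,y_n)\to u\ \text{ pointwise.}
\end{equation}
Here $u(e)=1$, and $u$ is $\rho$-harmonic by \eqref{eq:dom}.

\begin{lem}\label{lem:infty}
The quotient $\varphi(y)=h(e,y)/F(e,y)$ tends to $\infty$ as $|y|\to\infty$.
\end{lem}

\begin{proof}
We have $\varphi(y)\ge h(y,y)=1$ by \eqref{eq:lower}. Suppose that
$\kappa=\liminf_{|y|\to\infty}\varphi(y)$ is finite, and choose $(y_n)$ as in
\eqref{eq:sub} with $\varphi(y_n)\to\kappa$. By translation invariance,
$$
H(x,y_n)=K(x,y_n)\,\frac{\varphi(x^{-1}y_n)}{\varphi(y_n)}\,,
$$
so that $u\ge K(\cdot,\xi)$ by the definition of $\kappa$. Equality holds at $e$, and the
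minimum principle gives $u=K(\cdot,\xi)$.

Now divide the inequality $h(x,w)F(w,y_n)\le h(x,y_n)$ by $F(e,y_n)$. In the limit,
$$
h(x,w)\,K(w,\xi)\le\kappa\,u(x)=\kappa\,K(x,\xi)\qquad\text{for all }\;x,w\in\Gamma.
$$
As $h(\cdot,w)$ is $\rho$-harmonic and $\xi$ is minimal, $H(\cdot,w)=K(\cdot,\xi)$ for
\emph{every} $w$. We use this for $w=e$ and $w=g$ to obtain from \eqref{eq:cocycle} that
$$
K(x,g\xi)=\frac{h(g^{-1}x,e)}{h(g^{-1},e)}=H(x,g)=K(x,\xi)
\qquad\text{for all }\;x,g\in\Gamma.
$$
Thus $\Gamma$ fixes $\xi$, which is impossible.
\end{proof}

\begin{proof}[\rm \textbf{Proof of Theorem \ref{thm:main}}]
It suffices to show that $u=K(\cdot,\xi)$ whenever \eqref{eq:sub} holds. Fix $x$. After
passing to a subsequence, the geodesics $\pi(x,y_n)$ converge to a ray $[w_0,w_1,\dots]$
with $w_k\to\xi$. For fixed $k$ and large $n$, we can apply \eqref{eq:upper} to $x$, $w_k$
and $y_n$. We divide by $h(e,y_n)$ and use that
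$$
F(e,w_k)\,h(w_k,y_n)\le h(e,y_n)\AND F(e,w_k)\,F(w_k,y_n)\le F(e,y_n).
$$
The result is
$$
H(x,y_n)\le C\,K(x,w_k)+C\,\frac{h(x,w_k)}{F(e,w_k)}\cdot\frac{1}{\varphi(y_n)}\,.
$$
As $n\to\infty$, the last term tends to $0$ by Lemma \ref{lem:infty}. Then we let
$k\to\infty$ and find that $u(x)\le C\,K(x,\xi)$. The constant does not depend on $x$, the
point $\xi$ is minimal, and $u(e)=1$. Therefore $u=K(\cdot,\xi)$.

So $H(x,\cdot)$ extends continuously to $\Chyp(\Gamma)$, with boundary values
$K(x,\cdot)$. These separate the points of $\partial\Gamma$ by Theorem
\ref{thm:known}(iii), and $\Chyp(\Gamma)$ has the properties required in Definition
\ref{def:rlc}.
\end{proof}

\section{Isotropic random walks on trees}\label{sec:trees}

Let $\T$ be the regular tree of degree $q+1\ge3$ with a root $e$. For an end $\xi$ of
$\T$, let $\hor(x,\xi)=\lim_{y\to\xi}\bigl(d(x,y)-|y|\bigr)$. A random walk on $\T$ is
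\emph{isotropic} if $p(x,y)$ is a function of $d(x,y)$. We write $a_m$ for the probability
that a step has length $m$.

\begin{cor}\label{cor:iso}
For an irreducible and aperiodic isotropic random walk on $\T$ with $a_m^{1/m}\to0$, the
ratio limit and $\rho$-Martin compactifications coincide analytically. Both are equal to
the end compactification, and
$$
H(x,\xi)=K(x,\xi)=q^{-\hor(x,\xi)/2}.
$$
\end{cor}

\begin{proof}
The tree is the Cayley graph of the free product of $q+1$ copies of $\Z/2\Z$. This group
is non-amenable and hyperbolic, and its hyperbolic compactification is the end
compactification of $\T$. The walk is induced by $\mu(x)=p(e,x)$, which is symmetric and
has super-exponential moments. So we are in case (a) of Theorem \ref{thm:main}. The local
limit theorem of {\sc Sawyer}~\cite{Sa}, see also \cite[\S 19.C]{Wbook}, gives
$$
h(x,y)=\Bigl(1+\frac{q-1}{q+1}\,d(x,y)\Bigr)\,q^{-d(x,y)/2},
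$$
whence $H(x,y)\to q^{-\hor(x,\xi)/2}$ as $y\to\xi$.
\end{proof}

\section{Final remarks}\label{sec:final}

Symmetry and freeness have entered the proof of Theorem \ref{thm:main} only through
Theorem \ref{thm:known}. From the local limit theorem, we have used no more than the
existence of the limits \eqref{eq:rl} and the divergence of
$\sum_n n\,p^{(n)}(e,e)\,r^n$. The conclusion therefore holds for every walk with
super-exponential moments on a non-amenable hyperbolic group which has these two
properties and satisfies (ii) and (iii). Already case (a) is a little wider than
\cite[Thm. 4.5]{Wrl}, which is stated for finite support.

The strong Ancona inequalities remain a part of Gou\"ezel's proof of the local limit
theorem, which is needed here, as in \cite{Wrl}, for $H$ to be defined. What has been
simplified is the passage from that theorem to the boundary. The price is that we get no
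speed of convergence. For symmetric finite range walks, the estimates in the proof of
\cite[Thm. 4.5]{Wrl} show, beyond the statement of that theorem, that
$H(x,y)/K(x,y)=1+O(1/|y|)$ for each $x$.

\end{document}
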